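\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}[1]{\textnormal{\textbf{#1}}}
\newcommand{\MS}{\textnormal{\textsc{W-Max Sol}}}
\newcommand{\CSP}{\textnormal{\textsc{Csp}}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\Pol}{\mathit{Pol}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Approximability of Maximum Solution for Maximal and Homogeneous Constraint Languages: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Maximum Solution} is the problem of maximising a weighted sum of integer variables under constraints from a fixed language. Jonsson, Kuivinen and Nordh classified its approximability for maximal constraint languages and for languages containing all permutation relations. On domains with more than four elements, their first classification depends on a conjecture of Szczepara. We give short proofs of both classifications, valid for every finite domain and free of any conjecture. One greedy algorithm replaces their three main arguments for membership in \cc{APX}. One iterated operation and one lemma on minimal definable sets replace their case analyses.
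\end{abstract}

\noindent\textbf{Keywords.} maximum solution, approximability, constraint languages, minimal clones

\noindent\textbf{AMS:} 08A70, 68Q17, 68Q25, 90C27

\section{Introduction}

In \textsc{Max Ones}$(\Gamma)$ one seeks a Boolean assignment that satisfies given constraints from $\Gamma$ and contains as many ones as possible. Khanna et al.~\cite{KSTW} determined its approximability for every $\Gamma$. Jonsson, Kuivinen and Nordh~\cite{JKN} carried the question over to larger domains and answered it for two families of languages. This article gives simpler proofs of their two theorems.

We first define the problem. Fix a finite \emph{domain} $D\subset\mathbb N$ with $|D|\ge2$. A \emph{constraint language} $\Gamma$ is a finite set of relations on $D$. A \emph{constraint} applies a relation of $\Gamma$ to a tuple of variables, and $\CSP(\Gamma)$ asks whether given constraints can be satisfied simultaneously. The optimisation problem $\MS(\Gamma)$ is the following.
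\begin{description}
\item[Instance:] A set $V$ of variables, constraints from $\Gamma$, and weights $w:V\to\mathbb N$.
\item[Solution:] A map $x:V\to D$ satisfying every constraint.
\item[Measure:] $\sum_{v\in V}w(v)\,x(v)$, to be maximised.
\end{description}

Several later papers are related. Jonsson and Thapper~\cite{JT} studied approximability for further families of algebras. Thapper and \v{Z}ivn\'y~\cite{TZ} classified exact solvability over all finite domains, but their theorem does not separate the approximation classes. Brady~\cite{Brady} classified the minimal clones with a Taylor operation by means of the theory of bounded width. We need none of these theorems.

\medskip\noindent\underline{\textbf{Result 1.}}
We prove the classification of maximal languages \cite[Theorem~6.2]{JKN} for every finite domain (Theorem~\ref{th:max}). In~\cite{JKN} it is proved for $|D|\le4$, and for larger domains under Conjecture~131 of Szczepara~\cite{Szcz}. We know of no earlier unconditional proof.

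The obstacle is the case of a binary commutative idempotent polymorphism, and we deal with it in two steps. First, membership in \cc{APX} needs no structure theory. A greedy algorithm merges solutions while keeping many variables non-zero (Lemma~\ref{lem:member}), and the same algorithm covers the affine case. Second, for a maximal language we may replace the given polymorphism by any other that is not a projection. A suitable iterate either reveals an independent set constraint or is itself a generalised maximum (Lemma~\ref{lem:pair}). This removes the conjecture, the digraph analysis and the separate treatment of small domains in~\cite{JKN}.

\medskip\noindent\underline{\textbf{Result 2.}}
The same tools give the classification of homogeneous languages \cite[\S7]{JKN} (Theorem~\ref{th:hom}). The original proof goes through four lattices of relational clones and a decomposition algorithm for para-primal algebras. Our argument for approximability uses neither.

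\medskip
Like~\cite{JKN}, we take the classification of the \emph{decision} problems as known (Theorem~\ref{th:csp}). The only other results we quote are the standard ones in \S\ref{sec:approx} and Theorem~\ref{th:std}. Several ideas are borrowed and proved again here. The two reductions in \S\ref{sec:hard} and Theorem~\ref{th:gmc} come from~\cite{JKN}, and the \cc{poly-APX} algorithm from~\cite{KSTW}. The iteration in Lemma~\ref{lem:pair} is due to Bulatov~\cite{Bul}, and we use Brady's form of it~\cite[\S2]{Brady}. Lemma~\ref{lem:min} is a coarse version of Szendrei's classification of idempotent strictly simple algebras~\cite{Szen}; its reduction to a ternary relation is in the spirit of Barto et al.~\cite{BBBKZ}. What we add is the greedy algorithm and the short route from these ideas to the two theorems.

Background on approximation is in \S\ref{sec:approx} and the algebraic tools are in \S\ref{sec:alg}. The reductions and algorithms follow in \S\ref{sec:hard} and \S\ref{sec:tract}. We prove \textbf{Result 1} in \S\ref{sec:max} and \textbf{Result 2} in \S\ref{sec:hom}.

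\section{Approximability and Reductions}\label{sec:approx}

A solution is \emph{$r$-approximate} if its measure is at least $\opt/r$. A problem is in \cc{PO}, \cc{APX} or \cc{poly-APX} if a polynomial-time algorithm achieves $r=1$, a constant $r$, or a polynomially bounded $r$, respectively. The algorithm must also report infeasible instances. As in~\cite{KSTW,JKN}, \cc{APX}-hardness refers to $AP$-reductions and \cc{poly-APX}-hardness to $A$-reductions.

We use four known hardness results.
\begin{itemize}
\item Weighted \textsc{Independent Set} is \cc{poly-APX}-hard~\cite{KSTW}.
\item \textsc{Independent Set} on graphs of maximum degree three is \cc{APX}-complete~\cite{AK}. Here $\opt\ge|V|/4$.
\item For each $p\ge2$, \textsc{Max-$p$-Cut} is \cc{APX}-complete~\cite{ACG}. The task is to colour the vertices with $p$ colours so that as many edges as possible have differently coloured ends. Here $\opt\ge|E|/2$.
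\item \textsc{Positive 1-in-3-Sat} is \cc{NP}-complete~\cite{Sch}.
\end{itemize}

All our \cc{APX}-hardness proofs have one form. An instance $I$ of an \cc{APX}-complete problem is turned into an instance $I'$, and solutions of $I$ of measure $k$ correspond to solutions of $I'$ of measure
\begin{equation}\label{eq:L}
A+Bk,\qquad\text{where }0\le A\le C\cdot\opt(I).
\end{equation}
Here $B>0$ and $C$ are constants, while $A$ depends only on $I$. This is an $L$-reduction with parameters $B+C$ and $1/B$, and so it proves \cc{APX}-hardness \cite[Lemma~8.2]{ACG}.

\section{Algebraic Approach}\label{sec:alg}

A relation is \emph{definable} from $\Gamma$ if it can be built from $\Gamma$ and equality by conjunction and existential quantification. We write $\cl\Gamma$ for the set of these relations, and $\Gamma^c$ for $\Gamma$ together with all singletons $\{a\}$, $a\in D$. An operation \emph{preserves} a relation if, applied coordinatewise to tuples of the relation, it always returns a tuple of the relation. The operations preserving all of $\Gamma$ are its \emph{polymorphisms}. They form the set $\Pol(\Gamma)$, which is closed under composition. The set of relations preserved by $f$ is $\Inv(f)$.

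An operation is \emph{idempotent} if it preserves all singletons. A ternary operation $m$ is a \emph{majority} operation if $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$, and is \emph{Mal'tsev} if $m(x,y,y)=m(y,y,x)=x$. It is \emph{affine} if it equals $x\ominus y\oplus z$ for an Abelian group on $D$. We write $\oplus$ for group operations and $o$ for the identity, to keep them apart from integer addition and $0$. The \emph{discriminator} $t$ and the \emph{dual discriminator} $d$ are
\[
t(x,y,z)=\begin{cases}z&\text{if }x=y,\\x&\text{otherwise,}\end{cases}
\qquad
d(x,y,z)=\begin{cases}x&\text{if }x=y,\\z&\text{otherwise.}\end{cases}
\]
The \emph{switching operation} $s(x,y,z)$ returns $z$ if $x=y$, $y$ if $x=z$, and $x$ otherwise. Note that $d$ is a majority operation, while $s$, $t$ and the affine operations are Mal'tsev.

\begin{theorem}[\cite{PK,BP}]\label{th:std}
A relation is definable from $\Gamma$ if and only if all polymorphisms of $\Gamma$ preserve it. A relation preserved by a majority operation is the conjunction of its projections onto at most two coordinates.
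\end{theorem}

Definable relations may be used freely in reductions. Indeed, replace each such constraint by its definition, give the auxiliary variables weight $0$, and merge variables that are required to be equal, adding their weights. This changes neither the attainable measures nor the total weight, and solutions translate back in polynomial time.

A language $\Gamma$ is \emph{maximal} if $\cl\Gamma$ is not the set of all relations, but every relation is definable once any relation outside $\cl\Gamma$ is added to $\Gamma$. It is \emph{homogeneous} if it contains the graph of every permutation of $D$.

\begin{theorem}\label{th:csp}
\begin{enumerate}
\item \textnormal{\cite{BKJ,Bul}} Let $\Gamma$ be maximal. If $\cl\Gamma=\Inv(f)$ for a constant, majority, affine, or binary commutative idempotent operation $f$, then $\CSP(\Gamma)$ is in \cc{P}. If not, it is \cc{NP}-complete.
\item \textnormal{\cite{Dal}} Let $\Gamma$ be homogeneous. If $\Pol(\Gamma)$ contains $d$, $s$ or an affine operation, then $\CSP(\Gamma)$ is in \cc{P}. If not, it is \cc{NP}-complete.
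\end{enumerate}
\end{theorem}

Apart from the constants, the operations listed are idempotent. In those cases the theorem therefore also puts $\CSP(\Gamma^c)$ in \cc{P}.

The next lemma serves both classifications. The \emph{graph} of a group on a set $S\subseteq D$ is the relation $\{(x,y,x\oplus y)\mid x,y\in S\}$.

\begin{lemma}\label{lem:min}
Suppose that all singletons are definable from $\Gamma$. Let $S\subseteq D$ be minimal among the definable sets with at least two elements. Then one of the following holds:
\begin{enumerate}
\item[(a)] a \emph{cross} $(\{a\}\times S)\cup(S\times\{b\})$ with $a,b\in S$ is definable;
\item[(b)] the graph of an Abelian group on $S$ is definable;
\item[(c)] some ternary polymorphism agrees with $t$ on $S^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) and (c) fail. We consider relations on $S$, and call $S^k$ \emph{full}. Fixing a coordinate of a definable relation gives a definable relation.

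\emph{Step 1: a definable binary relation $R$ with both projections equal to $S$ is a permutation or is full.} By minimality, every row and column of $R$ is a singleton or is full. If $R$ is not a permutation, we may assume that some row $a$ is full. Any pair $(x,b)\in R$ with $x\ne a$ then shows that column $b$ is full. Since $R$ is not a cross, it has a further pair outside row $a$ and column $b$, and the row of that pair is full too. Two full rows make every column full.

\emph{Step 2: some definable ternary relation is not full but has full binary projections.} The value tables on $S^3$ of the ternary polymorphisms form a relation on $S$, which is definable by Theorem~\ref{th:std}. It contains the tables of the three projections but not that of $t$, so $t$ does not preserve it. Take a definable relation on $S$ of least arity that $t$ does not preserve. No coordinate is constant and no two coordinates are linked by a permutation. Otherwise we could project one coordinate away, because $t$ is idempotent and commutes with permutations. By Step~1 all binary projections are full. The relation itself is not full, so its arity is at least three.

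Among the definable non-full relations with full binary projections, let $R$ have the least arity $k\ge3$. Then its projections onto $k-1$ coordinates are full. Fix the first coordinate to the first entry of a tuple missing from $R$. If $k>3$, this gives a relation of the same kind with arity $k-1$. Hence $k=3$.

\emph{Step 3: the group.} By Step~1, each slice of $R$, obtained by fixing one coordinate, is a permutation or is full. If one slice were full, then every slice in another direction would have a full row or column, and $R$ would be full. So all slices are permutations, that is, $R$ is the graph of a quasigroup $\circ$. Fix $e\in S$ and define $\oplus$ by
\[
(u\circ e)\oplus(e\circ v)=u\circ v .
\]
This is a quasigroup with a definable graph and with identity $o=e\circ e$. Consider the binary relation $x\oplus y=y\oplus x$ and, for each fixed $z$, the binary relation $(x\oplus y)\oplus z=x\oplus(y\oplus z)$. They are definable and hold whenever $x=o$ or $y=o$, so they are full by Step~1. Thus $\oplus$ is an Abelian group operation.
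\end{proof}

\section{Hardness and Membership Results}\label{sec:hard}

For distinct $a,b\in D$, let $N_{a,b}=\{(a,a),(a,b),(b,a)\}$.

\begin{lemma}\label{lem:is}
If $N_{a,b}\in\cl\Gamma$ with $a<b$, then $\MS(\Gamma)$ is \cc{APX}-hard. If moreover $a=0$, it is \cc{poly-APX}-hard.
\end{lemma}

\begin{proof}
Given a graph, take a variable in $\{a,b\}$ for each vertex and impose $N_{a,b}$ on each edge. Solutions correspond to independent sets $J$, formed by the vertices with value $b$. With unit weights the measure is $a|V|+(b-a)|J|$, which has the form~\eqref{eq:L} on graphs of maximum degree three. If $a=0$, the measure is $b$ times the weight of $J$ for any weights, so approximation ratios are preserved.
\end{proof}

\begin{lemma}\label{lem:cut}
If $\cl\Gamma$ contains all singletons and the graph of a group of prime order $p$, then $\MS(\Gamma)$ is \cc{APX}-hard.
\end{lemma}

\begin{proof}
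Let $S$ be the underlying set of the group, $c$ its least element, and $\sigma$ the integer sum of its elements. Then $\sigma>pc$. Given a graph $(V,E)$, take a variable $x_v\in S$ of weight $0$ for each vertex. For each edge $uv$ add $p$ variables of weight $1$, constrained to equal
\[
c\oplus j(x_u\ominus x_v),\qquad j=0,\dots,p-1 .
\]
They all equal $c$ if $x_u=x_v$, and they run through $S$ otherwise. A $p$-colouring that cuts $k$ edges therefore has measure $pc|E|+(\sigma-pc)k$, which has the form~\eqref{eq:L}.
\end{proof}

The following lemma supplies all the approximation algorithms needed for idempotent operations.

\begin{lemma}\label{lem:member}
If $\CSP(\Gamma^c)$ is in \cc{P}, then $\MS(\Gamma)$ is in \cc{poly-APX}. It is in \cc{APX} if, in addition, either $0\notin D$ or $\Gamma$ has a ternary polymorphism $m$ with
\begin{equation}\label{eq:m}
m(y,0,0)\ne0\quad\text{and}\quad m(0,0,y)\ne0\qquad\text{for all }y\ne0 .
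\end{equation}
\end{lemma}

\begin{proof}
Let $V=\{v_1,\dots,v_n\}$. By fixing variables one at a time, we can test feasibility and find, for each $j$, a solution $b_j$ in which $v_j$ is as large as possible. Since $\opt\le\sum_jw(v_j)b_j(v_j)$, the best $b_j$ is $n$-approximate. If $0\notin D$, every solution is $(\max D)$-approximate.

Now assume~\eqref{eq:m}. Let $U$ be the set of variables that are non-zero in some $b_j$, so that $\opt\le w(U)\max D$. Fix any solution $a$, and let $Z=\{v\in U\mid a(v)=0\}$. Partition $Z$ into $Z_1,\dots,Z_n$, where $v\in Z_j$ if $j$ is the last index with $b_j(v)\ne0$.

Start with $x=a$. For $j=1,\dots,n$, replace $x$ by whichever of the two solutions
\[
x\qquad\text{and}\qquad m(x,a,b_j)
\]
is non-zero on the heavier part of $Z_j$. If $v\in Z_j$ is zero in the first, then its value in the second is $m(0,0,b_j(v))\ne0$. So after step $j$, the solution $x$ is non-zero on at least half the weight of $Z_j$. These variables stay non-zero, because a later step either leaves $x(v)$ alone or replaces it by $m(x(v),0,0)$.

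The final $x$ thus has measure at least $w(Z)/2$, while $a$ has measure at least $w(U)-w(Z)$. The better of the two has measure at least $w(U)/3$, and so it is $(3\max D)$-approximate.
\end{proof}

Every Mal'tsev operation satisfies~\eqref{eq:m}. So does $m(x,y,z)=f(x,z)$, if $f$ is commutative and $f(0,b)>0$ for all $b>0$.

\section{Tractable Constraint Languages}\label{sec:tract}

\subsection{Injective Relations}

A relation is \emph{injective} if it is the graph of an injection from a subset of $D$ into $D$. A language is \emph{injective} if its relations are definable from injective relations. The connection with the discriminator goes back to Pixley~\cite{Pix}.

\begin{lemma}\label{lem:inj}
If $\Gamma$ is injective, then $\MS(\Gamma)$ is in \cc{PO}. If $t\in\Pol(\Gamma)$, then $\Gamma$ is injective.
\end{lemma}

\begin{proof}
For the first claim we may assume that all constraints are injective relations. In each connected component of the instance, the value of one variable determines all the others. So we can try the $|D|$ possibilities and keep the best.

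For the second claim, $t(x,t(x,y,z),z)=d(x,y,z)$ is a majority polymorphism. By Theorem~\ref{th:std} it suffices to treat unary and binary relations. A unary relation is a projection of a partial identity map. Let $R\in\Inv(t)$ be binary and not injective. By symmetry it contains $(a,b)$ and $(a,b')$ with $b\ne b'$. For every $(x,y)\in R$ we get $t((a,b),(a,b'),(x,y))=(x,b)\in R$. Given also $(x',y')\in R$, it follows that $(x',y)\in R$: this was just shown if $y=b$, and otherwise $(x',y)=t((x,y),(x,b),(x',y'))$. So $R$ is a product of two unary relations.
\end{proof}

\subsection{Generalised Max-Closed Relations}

\begin{definition}[\cite{JKN}]
A binary operation $g$ is a \emph{generalised maximum} if $g(a,a)\ge a$ for all $a$ and if, for $a\ne b$, the inequality $g(a,b)\le\min(a,b)$ implies $g(b,a)>\max(a,b)$. A language with such a polymorphism is \emph{generalised max-closed}.
\end{definition}

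\begin{theorem}\label{th:gmc}
If $\Gamma$ is generalised max-closed, then $\MS(\Gamma)$ is in \cc{PO}.
\end{theorem}

\begin{proof}
Let $g\in\Pol(\Gamma)$ be a generalised maximum. We first show that every non-empty $R\in\Inv(g)$ contains its coordinatewise maximum $\mu$. The values in coordinate $i$ are closed under $g$. Hence $g(\mu_i,\mu_i)=\mu_i$. Also, for any smaller value $y$ in that coordinate, both $g(y,\mu_i)$ and $g(\mu_i,y)$ exceed $y$, since otherwise one of them would exceed $\mu_i$.

Let $a$ be the lexicographically greatest tuple of $R$, and suppose that it first differs from $\mu$ in coordinate $j$. Among the tuples $x\in R$ with $x_j>a_j$, choose one maximising $x_1+\dots+x_{j-1}$. By the choice of $a$, we have $x_i<\mu_i$ for some $i<j$. So both $g(x,a)$ and $g(a,x)$ have a larger sum than $x$ on the first $j-1$ coordinates. At least one of them exceeds $a_j$ in coordinate $j$, a contradiction. Thus $\mu=a\in R$.

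The algorithm is arc consistency, as in~\cite{JC}. Start with $D_v=D$ for each variable $v$. For a constraint $R(v_1,\dots,v_k)$, replace $D_{v_i}$ by the $i$th projection of $R\cap(D_{v_1}\times\dots\times D_{v_k})$, and repeat until nothing changes. No solution is lost, and each $D_v$ remains closed under $g$. If some $D_v$ is empty, the instance is infeasible. Otherwise $v\mapsto\max D_v$ satisfies every constraint by the claim above, and it dominates all other solutions.
\end{proof}

\section{Maximal Constraint Languages}\label{sec:max}

We use maximality through one observation:
\begin{equation}\label{eq:maximal}
\text{if }g\in\Pol(\Gamma)\text{ is not a projection, then }\cl\Gamma=\Inv(g).
\end{equation}
Indeed, $\Inv(g)$ contains $\cl\Gamma$ and is closed under definitions. It is not the set of all relations, because it misses the relation formed by the value tables of the projections of the same arity as $g$.

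\begin{theorem}\label{th:max}
Let $\Gamma$ be a maximal language on any finite domain $D$. Write $\cl\Gamma=\Inv(f)$, choosing $f$ of one of the four types in Theorem~\ref{th:csp}(1) if possible. The first applicable case below describes $\MS(\Gamma)$.
\begin{enumerate}
\item It is in \cc{PO} if $\Gamma$ is generalised max-closed or injective.
\item It is \cc{APX}-complete if
\begin{itemize}
\item $f$ is affine or a non-zero constant; or
\item $0\in D$, and $f$ is binary commutative idempotent with $f(0,b)>0$ for all $b>0$; or
\item $0\notin D$, and $f$ is binary commutative idempotent or a majority operation.
\end{itemize}
\item It is \cc{poly-APX}-complete if $f$ is binary commutative idempotent or a majority operation.
\item If $f$ is the constant $0$, it is \cc{NP}-hard to find a solution of positive measure.
\item In all other cases it is \cc{NP}-hard to find any solution.
\end{enumerate}
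\end{theorem}

\subsection{Binary Commutative Idempotent Operation}

In this subsection $\Gamma$ is maximal and $\cl\Gamma=\Inv(f)$, where $f$ is binary, commutative and idempotent. The first lemma takes the place of Szczepara's conjecture.

\begin{lemma}\label{lem:pair}
If $f$ preserves a two-element set, then $\Gamma$ is generalised max-closed or $N_{a,b}\in\cl\Gamma$ for some $a<b$.
\end{lemma}

\begin{proof}
For a binary operation $g$, let $g^*(x,y)$ be the result of applying the map $g(x,\cdot)$ to $y$ exactly $|D|!$ times. Then $g^*(x,\cdot)$ fixes every point of its image. Define idempotent polymorphisms
\[
e=f^*,\qquad u(x,y)=e(x,e(y,x)),\qquad h=u^* .
\]
We claim that
\begin{equation}\label{eq:h}
c=h(a,b)\quad\text{implies}\quad h(a,c)=h(c,a)=c .
\end{equation}
First, $h(a,c)=c$ because $c$ is in the image of $h(a,\cdot)$. Next, $c$ is in the image of $u(a,\cdot)$, hence in that of $e(a,\cdot)$, so $e(a,c)=c$. Therefore $u(c,a)=e(c,e(a,c))=c$. As $u(c,c)=c$, iterating gives $h(c,a)=c$.

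On the preserved two-element set $f$ is $\min$ or $\max$, and $e$, $u$ and $h$ all agree with it there. So $h$ is not a projection, and $\cl\Gamma=\Inv(h)$ by~\eqref{eq:maximal}.

Suppose that $h$ preserves no $N_{a,b}$ with $a<b$. If $c=h(a,b)<a$, then by~\eqref{eq:h} $h$ is $\min$ on $\{c,a\}$ and preserves $N_{c,a}$. Hence $h(a,b)\ge a$ for all $a,b$.

Now let $a\ne b$ and $h(a,b)\le\min(a,b)$. Then $h(a,b)=a<b$, and we know that $h(b,a)\ge b$. If $h(b,a)=b$, then $h$ is the first projection on $\{a,b\}$ and preserves $N_{a,b}$. So $h(b,a)>b$, and $h$ is a generalised maximum.
\end{proof}

The remaining case is a local form of a result from~\cite{BKJ,Szen} that is quoted in~\cite{JKN}.

\begin{lemma}\label{lem:nopair}
If $f$ preserves no two-element set, then $\cl\Gamma$ contains the graph of a group of prime order.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:min} to a minimal definable set $S$ with $|S|\ge2$. In case~(a), take $x\ne a$ and $y\ne b$ in $S$. The pair $f((a,y),(x,b))$ lies in the cross, so $f(a,x)=a$ or $f(y,b)=b$. Then $f$ preserves $\{a,x\}$ or $\{y,b\}$, contrary to assumption. In case~(c), the polymorphism is not a projection and preserves every two-element subset of $S$. By~\eqref{eq:maximal} so does $f$, which is again impossible.

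So $f$ preserves the graph of an Abelian group on $S$. Put $\alpha(x)=f(x,o)=f(o,x)$. Then $f(x,y)=f(x\oplus o,o\oplus y)=\alpha(x)\oplus\alpha(y)$, and idempotence gives $\alpha(x)\oplus\alpha(x)=x$. Thus doubling is a permutation of $S$ with inverse $\alpha$. Doubling permutes each subgroup, so $\alpha$ and $f$ preserve each subgroup. Restrict the graph to a subgroup of prime order.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Case~1 is Lemma~\ref{lem:inj} and Theorem~\ref{th:gmc}, and case~5 is Theorem~\ref{th:csp}. Assume that neither applies, and consider the type of $f$.

\emph{Constant operation.} Let $f$ have value $c$. Then $c<\max D$, since otherwise $f$ is a generalised maximum. If $c>0$, the all-$c$ assignment is a $(\max D)$-approximate solution of every feasible instance. Also $f$ preserves $N_{c,\max D}$, so Lemma~\ref{lem:is} gives \cc{APX}-hardness. If $c=0$, choose $b>0$ in $D$. Then $f$ preserves
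\[
R=\{(0,0,0,0),\ (b,b,0,0),\ (b,0,b,0),\ (b,0,0,b)\}.
\]
Replace each clause $(x_1,x_2,x_3)$ of a \textsc{Positive 1-in-3-Sat} formula by $R(z,x_1,x_2,x_3)$, where $z$ is one new variable and the only one of positive weight. A solution of positive measure exists exactly when the formula is satisfiable.

For the other three types, $\CSP(\Gamma^c)$ is in \cc{P}. Lemma~\ref{lem:member} and the remark after it then give every membership claim in cases~2 and~3. Only hardness remains.

\emph{Majority operation.} Here $f$ preserves every $N_{a,b}$. Apply Lemma~\ref{lem:is} with $a=\min D$.

\emph{Affine operation.} Here $f$ preserves the graph of any subgroup of prime order. Apply Lemma~\ref{lem:cut}.

\emph{Binary commutative idempotent operation.} Since $\Gamma$ is not generalised max-closed, Lemmas~\ref{lem:pair} and~\ref{lem:nopair} show that Lemma~\ref{lem:is} or Lemma~\ref{lem:cut} applies. This gives \cc{APX}-hardness. In case~3 we have $f(0,b)=0$ for some $b>0$. Then $f$ preserves $N_{0,b}$, and Lemma~\ref{lem:is} gives \cc{poly-APX}-hardness.
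\end{proof}

\section{Homogeneous Constraint Languages}\label{sec:hom}

Throughout this section $\Gamma$ is homogeneous. Its polymorphisms therefore commute with all permutations of $D$, and the set of fixed points of any permutation is definable.

\begin{lemma}\label{lem:t}
If a polymorphism $g$ agrees with $t$ on $S^3$, where $|S|\ge2$, then $t\in\Pol(\Gamma)$.
\end{lemma}

\begin{proof}
Any triple with a repeated entry can be moved into $S^3$ by a permutation, so $g$ agrees with $t$ on all such triples. The triples $(x,y,z)$ of distinct elements form at most one orbit, so $g$ treats them all alike. It returns $x$, or $z$, or $y$, or an element outside the triple. The last is possible only if $|D|=4$, since that element is fixed by every permutation fixing $x,y,z$.

In the first two cases $t(x,y,z)$ equals $g(x,y,z)$ or $g(z,y,x)$. In the other two, $q(x,y,z)=g(x,g(x,y,z),z)$ is a majority operation that returns its middle argument on distinct triples. Then $t(x,y,z)=q(z,x,g(x,y,z))$.
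\end{proof}

\begin{lemma}\label{lem:homrel}
If $t\notin\Pol(\Gamma)$, then $\cl{\Gamma^c}$ contains all the relations $N_{a,b}$, or it contains the graph of a group of prime order.
\end{lemma}

\begin{proof}
If $|D|\ge4$, every two-element set is the fixed-point set of a permutation. So we can always apply Lemma~\ref{lem:min} to $\Gamma^c$ with $|S|\in\{2,3\}$. Lemma~\ref{lem:t} excludes case~(c), and case~(b) gives the group. In case~(a), applying permutations to each coordinate of the cross defines
\[
X_a=\{(x,y)\in S^2\mid x=a\text{ or }y=a\}
\]
for every $a\in S$. For distinct $a,b\in S$, the projection of $X_a\cap X_b$ is $\{a,b\}$. Hence $S=\{a,b\}$ and $X_a=N_{a,b}$. Permutations carry this relation to all other pairs.
\end{proof}

\begin{theorem}\label{th:hom}
Let $\Gamma$ be homogeneous. The first applicable case below describes $\MS(\Gamma)$.
\begin{enumerate}
\item It is in \cc{PO} if $t\in\Pol(\Gamma)$.
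\item It is \cc{poly-APX}-complete if $d\in\Pol(\Gamma)$ and $0\in D$.
\item It is \cc{APX}-complete if $\Pol(\Gamma)$ contains $d$, $s$ or an affine operation.
\item In all other cases it is \cc{NP}-hard to find any solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Case~1 is Lemma~\ref{lem:inj} and case~4 is Theorem~\ref{th:csp}. Membership in cases~2 and~3 follows from Lemma~\ref{lem:member}, because $s$ and the affine operations are Mal'tsev.

We prove hardness first for $\Gamma^c$. Lemmas~\ref{lem:homrel}, \ref{lem:is} and~\ref{lem:cut} give \cc{APX}-hardness. The graph of a non-trivial group is not preserved by $d$, which maps $(o,o,o)$, $(x,o,x)$, $(o,x,x)$ to $(o,o,x)$. So in case~2 the relations $N_{0,b}$ are definable, and we get \cc{poly-APX}-hardness.

It remains to remove the singletons. If $|D|\ge3$, they are fixed-point sets and hence definable from $\Gamma$. Let $D=\{a,b\}$ with $a<b$, and let $\neg$ exchange $a$ and $b$. A unary polymorphism commutes with $\neg$, so it is $\neg$ or the identity. If $\neg\notin\Pol(\Gamma)$, then all polymorphisms are idempotent and the singletons are again definable.

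So assume that $\neg\in\Pol(\Gamma)$. Then $d\notin\Pol(\Gamma)$, because $t(x,y,z)=d(x,\neg y,z)$. We are thus in case~3 with a Mal'tsev polymorphism, and this does not preserve $N_{a,b}$. By Lemma~\ref{lem:homrel}, the reduction of Lemma~\ref{lem:cut} applies to $\Gamma^c$ with $p=2$. Its instances have total weight $W=2|E|$. Add variables $y_a$ and $y_b$ of weights $0$ and $W$, require $y_a=\neg y_b$, and replace each constraint $x\in\{c\}$ by $x=y_c$. If a solution has $y_b=a$, apply $\neg$ to all variables. This gains $(b-a)W$ on $y_b$ and loses at most that much elsewhere. Hence we may assume that $y_b=b$ and $y_a=a$. These solutions are the old ones with $bW$ added to the measure, so the reduction still has the form~\eqref{eq:L}.
\end{proof}

In~\cite[\S7]{JKN} the theorem is stated by naming the relational clones in the list of Marczewski and Marchenkov. With the notation and generating operations given there, and $n=|D|$, the two statements match as follows.
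\begin{itemize}
\item $D^0_1$ and $D^1_1$ have $t$ as a generator, and fall under case~1.
\item For $j\ge2$, $D^i_j$ contains $N_{a,b}$, which excludes $t$, and is preserved by $d$. (For $\Inv(d_n)$, note that $d(x,y,z)$ is $d_n(x,y,z,\dots,z)$ if $n\ge5$ and $d_4(x,y,d_4(x,y,z))$ if $n=4$.) These fall under case~2 if $0\in D$, and under case~3 otherwise.
\item $E^0_1$, $E^1_1$, $\Inv(x+y+z)$ and $\Inv(r_3)$ are preserved by $s$ or by an affine operation, which for the last one is $r_3(r_3(x,z),y)$. Each contains the relation $x\oplus y=z\oplus z'$ of a non-trivial group, which excludes $d$ and hence $t$. These fall under case~3.
\item The generators of $\Inv(r_2)$ and of $E^i_j$, $j\ge2$, act on a two-element set as projections or as $\neg$. This excludes majority and Mal'tsev polymorphisms, so these fall under case~4.
\end{itemize}

\section{Conclusions}

Both classifications rest on the same two sources of hardness, the independent set relation and a group of prime order, and on the same approximation algorithm. That algorithm uses neither maximality nor homogeneity. Combined with the decision procedure of Bulatov and Dalmau~\cite{BD}, it puts $\MS(\Gamma)$ in \cc{APX} for every language with a Mal'tsev polymorphism.

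Theorem~\ref{th:max} completes the classification of maximal languages, which was left open in~\cite{JKN}. Our proof bypasses Szczepara's conjecture and does not decide it. Nor does it settle the conjecture of~\cite{JKN} that every language falls into one of the five classes of Theorem~\ref{th:max}.

\begin{thebibliography}{99}
\bibitem{AK} P.~Alimonti and V.~Kann, \emph{Some APX-completeness results for cubic graphs}, Theoret. Comput. Sci., 237 (2000), pp.~123--134.

\bibitem{ACG} G.~Ausiello, P.~Crescenzi, G.~Gambosi, V.~Kann, A.~Marchetti-Spaccamela, and M.~Protasi, \emph{Complexity and Approximation}, Springer, 1999.

\bibitem{BP} K.~Baker and A.~Pixley, \emph{Polynomial interpolation and the Chinese remainder theorem for algebraic systems}, Math. Z., 143 (1975), pp.~165--174.

\bibitem{BBBKZ} L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk, \emph{Unifying the three algebraic approaches to the CSP via minimal Taylor algebras}, TheoretiCS, 3 (2024), article~14.

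\bibitem{Brady} Z.~Brady, \emph{Examples, counterexamples, and structure in bounded width algebras}, arXiv:1909.05901.

\bibitem{Bul} A.~Bulatov, \emph{A graph of a relational structure and constraint satisfaction problems}, in Proc. LICS, 2004, pp.~448--457.

\bibitem{BD} A.~Bulatov and V.~Dalmau, \emph{A simple algorithm for Mal'tsev constraints}, SIAM J. Comput., 36 (2006), pp.~16--27.

\bibitem{BKJ} A.~Bulatov, A.~Krokhin, and P.~Jeavons, \emph{The complexity of maximal constraint languages}, in Proc. STOC, 2001, pp.~667--674.

\bibitem{Dal} V.~Dalmau, \emph{A new tractable class of constraint satisfaction problems}, Ann. Math. Artif. Intell., 44 (2005), pp.~61--85.

\bibitem{JC} P.~Jeavons and M.~Cooper, \emph{Tractable constraints on ordered domains}, Artificial Intelligence, 79 (1995), pp.~327--339.

\bibitem{JKN} P.~Jonsson, F.~Kuivinen, and G.~Nordh, \emph{Approximability of integer programming with generalised constraints}, arXiv:cs/0602047. Journal version: \emph{Max Ones generalized to larger domains}, SIAM J. Comput., 38 (2008), pp.~329--365.

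\bibitem{JT} P.~Jonsson and J.~Thapper, \emph{Approximability of the maximum solution problem for certain families of algebras}, in Proc. CSR, 2009.

\bibitem{KSTW} S.~Khanna, M.~Sudan, L.~Trevisan, and D.~Williamson, \emph{The approximability of constraint satisfaction problems}, SIAM J. Comput., 30 (2001), pp.~1863--1920.

\bibitem{Pix} A.~Pixley, \emph{The ternary discriminator function in universal algebra}, Math. Ann., 191 (1971), pp.~167--180.

\bibitem{PK} R.~P\"oschel and L.~Kalu\v{z}nin, \emph{Funktionen- und Relationenalgebren}, DVW, Berlin, 1979.

\bibitem{Sch} T.~Schaefer, \emph{The complexity of satisfiability problems}, in Proc. STOC, 1978, pp.~216--226.

\bibitem{Szcz} B.~Szczepara, \emph{Minimal clones generated by groupoids}, PhD thesis, Universit\'e de Montr\'eal, 1996.

\bibitem{Szen} \'A.~Szendrei, \emph{Idempotent algebras with restrictions on subalgebras}, Acta Sci. Math. (Szeged), 51 (1987), pp.~251--268.

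\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y, \emph{The power of Sherali--Adams relaxations for general-valued CSPs}, SIAM J. Comput., 46 (2017), pp.~1241--1279.
\end{thebibliography}

\end{document}
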